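\documentclass[a4paper,10pt]{article}

\title{On the Recurrence of Selfsimilar Additive Processes: \\ Integral Tests and Tempered Stable Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\mathrm d}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a selfsimilar additive process to be recurrent. This settles a problem that goes back to Sato and Yamamuro 1998 \cite{SY98}. The condition involves only the distribution of the process at time one. In the plane it reduces to an integral test for the truncated covariance of the L\'evy measure, and for tempered stable distributions it can be read off from the Rosi\'nski measure and the shift. We also find the almost sure rate of escape of every such process.
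\end{abstract}

\section{Introduction}

Selfsimilar processes with independent increments were characterized in Sato 1991 \cite{Sato91}. Their marginals are exactly the selfdecomposable distributions, and each such distribution $\mu$ and exponent $H>0$ determine one process $X$. The class contains Brownian motion, the strictly stable L\'evy processes, and the first and last passage time processes of Bessel processes \cite{JPY02}. It is also used in option pricing \cite{CGMY07}.

Sato and Yamamuro \cite{SY98} proved that every such process is either recurrent or transient. This raised the problem of deciding from $\mu$ which of the two occurs. For L\'evy processes the answer is given by the mean occupation time of a ball, or equivalently by the test of Chung and Fuchs \cite{CF51}. That approach fails here, because convergence of the mean occupation time depends on $H$, while recurrence does not. Transience is known when $d\ge3$ \cite{Sato91} \cite{SY98}. The case of stable $\mu$ is treated in \cite{SY00}, and sufficient conditions for recurrence and for transience are given in \cite{Ya00a} \cite{Ya00b}. See also the survey \cite{Sato01}. As far as we know, no necessary and sufficient condition has been found.

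We have two aims. The first is to give such a condition, with no assumption on the L\'evy measure. We show that $X$ is recurrent if and only if the origin is interior to the support of $\mu$ and $\int^\infty (\lambda U(\lambda))^{-1}\rd\lambda=\infty$. Here $U(\lambda)$ is the integral, over a ball of radius $\lambda$, of an explicit nonnegative function built from $\hat\mu$. When $d=2$ the condition becomes
$$
\int_0^{1/e}\sqrt{\det\left(A+\int_{|x|\le r}xx^TM(\rd x)\right)}\ \frac{\rd r}{r\log(1/r)}=\infty,
$$
where $A$ is the Gaussian covariance and $M$ is the L\'evy measure of $\mu$. When $d=1$ we leave it in Fourier form in general, and we evaluate it for tempered stable laws. The second aim is to find $\liminf_{t\to\infty}|X_t|/(t^Hg(t))$ for every nonincreasing $g$. This extends the tests of Dvoretzky and Erd\H os \cite{DE51}, Spitzer \cite{Sp58}, and Taylor \cite{Ta67}. For increasing selfsimilar additive processes the question was studied in \cite{Wa96}, and for L\'evy processes in \cite{Kh97}. The corresponding $\limsup$ problem is the subject of \cite{WY10}.

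For tempered stable laws we use the representation of Grabchak \cite{Gr12}, which builds on Rosi\'nski \cite{Ro07}. There the L\'evy measure is written as a multiplicative convolution of a fixed kernel with a free measure. Estimates are proved for the kernel, and a Tauberian theorem recovers the free measure from the smoothed one. Selfdecomposable laws have a similar representation, with kernel $t^{-1}1_{(0,1)}(t)$. The smoothness that it provides replaces the stationarity of increments in the last exit argument of \cite{CF51}. The occupation time of a small ball is again a multiplicative convolution, which we invert. Since we assume no regular variation, this is done by a two-sided estimate in the spirit of Section 2.10 in \cite{BGT87}.

Section \ref{sec: defns} contains the definitions and relates $U$ to occupation times. Section \ref{sec: escape} gives the rate of escape, and Section \ref{sec: rec} the criterion for recurrence. In Section \ref{sec: TS} we turn to $p$-tempered $\alpha$-stable distributions.

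We end the introduction with some notation. For an infinitely divisible $\mu$ on $\R^d$ we write $\hat\mu=\exp\{C_\mu\}$, where
\begin{equation}\label{eq: LK}
C_\mu(z)=-\frac12\langle z,Az\rangle+i\langle b,z\rangle+\int_{\R^d}\left(e^{i\langle z,x\rangle}-1-\frac{i\langle z,x\rangle}{1+|x|^2}\right)M(\rd x).
\end{equation}
The closed ball of radius $r$ about the origin is $B_r$, and $\|\cdot\|$ is the total variation norm. The letters $c$ and $C$ denote positive constants, which may depend on $\mu$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Selfsimilar Additive Processes}\label{sec: defns}

\begin{definition}
Fix $H>0$. A stochastically continuous c\`adl\`ag process $X$ on $\R^d$ with $X_0=0$ is a \textbf{selfsimilar additive process} if it has independent increments and $(X_{at})_{t\ge0}$ has the law of $(a^HX_t)_{t\ge0}$ for every $a>0$. It is \textbf{recurrent} if $\liminf_{t\to\infty}|X_t-X_s|=0$ a.s.\ for every $s\ge0$. It is \textbf{transient} if $|X_t|\to\infty$ a.s.
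\end{definition}

Let $\mu$ be the law of $X_1$. It is selfdecomposable and, together with $H$, it determines the law of $X$ (Theorem 16.1 in \cite{Sato99}). The time change $t\mapsto t^{1/H}$ leaves $\mu$ fixed, so we take $H=1$ in all proofs.

\begin{remark}
We assume throughout that $\mu$ is not concentrated on a hyperplane. For the recurrence problem this loses nothing. If the affine hull of $\supp\mu$ misses the origin, then some projection of $X$ is a nonzero multiple of $t^H$, and $X$ is transient. Otherwise we may replace $\R^d$ by this hull.
\end{remark}

By \cite{JV83} (see also Theorem 17.5 in \cite{Sato99}) there is a L\'evy process $L$ with $\rE e^{i\langle z,L_t\rangle}=e^{-t\psi(z)}$, Gaussian covariance $2A$, and L\'evy measure $\rho$, such that
\begin{equation}\label{eq: conv}
-C_\mu(z)=\int_0^1\psi(tz)\frac{\rd t}{t},\qquad M(B)=\int_{\R^d}\int_0^11_B(ty)\frac{\rd t}{t}\rho(\rd y).
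\end{equation}
In particular, $\psi(z)=-\frac{\rd}{\rd t}C_\mu(tz)|_{t=1}$. Let $Z_s=\int_0^se^v\rd L_v$. Then
\begin{equation}\label{eq: Z}
\rE e^{i\langle z,Z_s\rangle}=\frac{\hat\mu(e^sz)}{\hat\mu(z)}=\exp\left\{-\int_0^s\psi(e^vz)\rd v\right\},
\end{equation}
and $Z$ has the law of $(X_{e^s}-X_1)_{s\ge0}$. If $\tau$ is a finite stopping time, then
\begin{equation}\label{eq: SM}
Z_{\tau+s}-Z_\tau=e^\tau Z'_s,\quad s\ge0,
\end{equation}
where $Z'$ is a copy of $Z$ that is independent of the past at $\tau$.

Put $Y_u=e^{-u}X_{e^u}$ for $u\ge0$. This is a stationary strong Markov process with marginal $\mu$. When started from $x$ it is $e^{-u}(x+Z_u)$, and we denote its law by $\rP_x$. Let $\mu_k$ be the law of $e^{-k}Z_k$, which is also the law of $\int_0^ke^{-v}\rd L_v$. For $j\le k$ the measure $\mu_j$ is a convolution factor of $\mu_k$, and $\mu$ is the convolution of $\mu_k$ with the law of $e^{-k}X_1$.

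Our first lemma is a quantitative form of the absolute continuity of $\mu$, which is due to Sato \cite{Sato82}.

\begin{lemma}\label{lemma: mixing}
1. There are $\kappa,C>0$ with the following property. For every $k\ge1$, each of $\mu_k$ and $\mu$ is the sum of a measure with density at most $Ce^{dk}$ and a measure of mass at most $Ce^{-\kappa k}$.\\
2. For every $a>0$ we have $\sup_{|x|\le a}\|\rP_x(Y_k\in\cdot)-\mu\|\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $V$ be the range of $A$ and let $m=d-\dim V$. Since $\mu$ is not concentrated on a hyperplane, there are $y_1,\dots,y_m\in\supp\rho$ that form a basis modulo $V$. Choose disjoint closed balls $D_i$ about the $y_i$. We take them so small that any points $x_i\in D_i$, together with a fixed basis of $V$, have determinant bounded away from zero. Then $0<\rho(D_i)<\infty$.

Outside an event of probability at most $\sum_ie^{-k\rho(D_i)}$, the process $L$ has a jump in each $D_i$ during $[0,k]$. Given the numbers and sizes of these jumps, their times are independent and uniform on $[0,k]$. Condition on everything except the Gaussian part of $L$ and, for each $i$, the time $T_i$ of one jump $x_i\in D_i$. Then
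$$
\int_0^ke^{-v}\rd L_v=\mathrm{const}+N+\sum_{i=1}^me^{-T_i}x_i,
$$
where $N$ is Gaussian with covariance $(1-e^{-2k})A$. Each $e^{-T_i}$ has a density bounded by $e^k$, so the conditional law has a density bounded by $Ce^{dk}$. This proves Part 1 for $\mu_k$, and convolution gives it for $\mu$.

Let $\omega_j(y)=\|\mu_j*\delta_y-\mu_j\|$. Translation is continuous in $L^1$, so Part 1 gives $\limsup_{y\to0}\omega_j(y)\le2Ce^{-\kappa j}$. For $k\ge j$ we have $\omega_k\le\omega_j$, and hence
$$
\|\rP_x(Y_k\in\cdot)-\mu\|\le\rE\,\omega_j\left(e^{-k}(x-X_1)\right).
$$
Letting $k\to\infty$ and then $j\to\infty$ gives Part 2.
\end{proof}

\begin{lemma}\label{lemma: density}
1. Assume that
\begin{equation}\label{eq: D}
A\theta\ne0\ \mbox{ or }\ \rho(\{y:\langle\theta,y\rangle\ne0\})=\infty\quad\mbox{for every unit vector }\theta.
\end{equation}
Then $\mu$ has a bounded continuous density.\\
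2. Assume that
\begin{equation}\label{eq: V}
A\theta\ne0\ \mbox{ or }\ \int_{|x|\le1}|\langle\theta,x\rangle|M(\rd x)=\infty\quad\mbox{for every unit vector }\theta.
\end{equation}
Then \eqref{eq: D} holds and the density is strictly positive.
\end{lemma}

\begin{proof}
By compactness there is an $\epsilon>0$ such that every unit vector $\theta$ satisfies $\langle\theta,A\theta\rangle>\epsilon$ or $\rho(|\langle\theta,y\rangle|>\epsilon)>d+1$. The integral $\int_0^1(1-\cos tu)t^{-1}\rd t$ is nonnegative and is at least $\log|u|-2$. Thus \eqref{eq: conv} gives $|\hat\mu(z)|\le C|z|^{-d-1}$, which proves Part 1.

By \eqref{eq: conv}, the integral in \eqref{eq: V} is at most $\rho(\langle\theta,y\rangle\ne0)$, so \eqref{eq: V} implies \eqref{eq: D}. Next we show that $\supp\mu=\R^d$. Let $K$ be the closed convex cone generated by $\supp M$ and the range of $A$. As for any infinitely divisible law, $\supp\mu$ is mapped into itself by adding a point of $\supp M$ or of the range of $A$. By \eqref{eq: conv}, $\supp M$ is closed under multiplication by numbers in $(0,1]$. Therefore $\supp\mu+K\subset\supp\mu$.

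Let $b_1$ be the shift of $\mu$ for the truncation function $1_{|x|\le1}$, and put $b_\epsilon=b_1-\int_{\epsilon<|x|\le1}xM(\rd x)$. With positive probability there is no jump larger than $\epsilon$, and the variance of the compensated smaller jumps tends to zero with $\epsilon$. Hence the distance from $b_\epsilon$ to $\supp\mu$ tends to zero. Now fix $x_0\in\R^d$. If $\theta$ is a unit vector in the dual cone of $K$, then $A\theta=0$ and $\langle\theta,x\rangle\ge0$ on $\supp M$. By \eqref{eq: V}, $\langle\theta,x_0-b_\epsilon\rangle$ increases to infinity as $\epsilon\downarrow0$. By Dini's theorem this is uniform in such $\theta$. Thus $x_0-b_\epsilon\in K$ for small $\epsilon$, and it follows that $x_0\in\supp\mu$.

The same argument applies to the convolution square root of $\mu$. Its continuous density $f$ is therefore positive on a dense open set, and so $f*f>0$ everywhere.
\end{proof}

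We now introduce the two functions in terms of which our results are stated.

\begin{definition}
Fix $q\ge d$ and let
$$
w(z)=\int_1^\infty\frac{\hat\mu(tz)}{\hat\mu(z)}t^{-q-1}\rd t,\quad z\in\R^d.
$$
The \textbf{occupation function} $G$ and the \textbf{energy function} $U$ of $\mu$ are
$$
G(r)=\int_0^1\rP(|Z_s|\le r)\rd s,\qquad U(\lambda)=\int_{|z|\le\lambda}\left(1+\re\psi(z)\right)|w(z)|^2\rd z.
$$
\end{definition}

\begin{theorem}\label{thrm: G and U}
We have $G(r)\asymp r^dU(1/r)$ for $r>0$. In particular, a change of $q$ affects $U$ only by a bounded factor.
\end{theorem}

\begin{remark}
If $w$ is replaced by $(1+\psi)^{-1}$, then the integrand of $U$ becomes $\re(1+\psi)^{-1}$. This is the function in Kesten's test \cite{Ke69} for a L\'evy process to hit points.
\end{remark}

The proof rests on the following properties of $G$.

\begin{lemma}\label{lemma: G}
1. For all $x\in\R^d$ and $r>0$ we have $\int_0^1\rP(|x+Z_s|\le r)\rd s\le G(2r)$.\\
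2. For all $a\ge1$ and $r>0$ we have $G(r)\le G(ar)\le Ca^dG(r)$.\\
3. If $\varphi$ is continuous and $0<\varphi(x)\le Ce^{-c|x|}$, then
$$
\int_0^\infty e^{-qs}\rE\varphi(Z_s/r)\rd s\asymp G(r).
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq: SM} at the first time $\tau$ at which $|x+Z_\tau|\le r$. If $|x+Z_{\tau+s}|\le r$ then $|Z'_s|\le2r$, which gives Part 1. Part 2 follows by covering $B_{ar}$ with $Ca^d$ balls of radius $r/2$. The lower bound in Part 3 is clear. For the upper bound, \eqref{eq: SM} and Parts 1 and 2 give $\int_n^{n+1}\rP(|Z_s|\le jr)\rd s\le Cj^dG(r)$ for all integers $n\ge0$ and $j\ge1$. Now use $\varphi(x)\le C\sum_{j\ge1}e^{-cj}1_{|x|\le j}$ and sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm: G and U}]
For a unit vector $\theta$ write $w_\theta(v)=w(e^v\theta)$ and $\psi_\theta(v)=\psi(e^v\theta)$. By \eqref{eq: Z},
$$
w_\theta(v)=\int_v^\infty\exp\left\{-\int_v^s(q+\psi_\theta(u))\rd u\right\}\rd s.
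$$
Hence $|w_\theta|\le1/q$ and
\begin{equation}\label{eq: ode}
(q+\psi_\theta)w_\theta-w_\theta'=1.
\end{equation}
Multiplying by $\overline{w_\theta}$ and taking real parts gives
$$
\re w_\theta=(q+\re\psi_\theta)|w_\theta|^2-\tfrac12\left(|w_\theta|^2\right)'.
$$
We integrate this against $\chi(v)=e^{dv}(1+r^2e^{2v})^{-d}$, which vanishes at $\pm\infty$ and satisfies $|\chi'|\le d\chi$. Integration by parts gives
$$
\int_\R\chi\re w_\theta\,\rd v=\int_\R\left(q+\frac{\chi'}{2\chi}+\re\psi_\theta\right)|w_\theta|^2\chi\,\rd v.
$$
Since $q\ge d$, the factor in parentheses is comparable to $1+\re\psi_\theta$. Integrating over $\theta$, we obtain
$$
\int_{\R^d}\frac{\re w(z)}{(1+r^2|z|^2)^d}\rd z\asymp\int_{\R^d}\frac{(1+\re\psi(z))|w(z)|^2}{(1+r^2|z|^2)^d}\rd z=:\tilde U(r).
$$
The function $(1+|z|^2)^{-d}$ is the Fourier transform of
$$
\varphi(x)=\frac1{\Gamma(d)}\int_0^\infty t^{d-1}e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\rd t,
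$$
and $\varphi$ satisfies the assumptions of Part 3 of Lemma \ref{lemma: G}. Since $w(z)=\int_0^\infty e^{-qs}\rE e^{i\langle z,Z_s\rangle}\rd s$, Fourier inversion shows that $G(r)\asymp r^d\tilde U(r)$.

It remains to remove the smoothing. Clearly $U(1/r)\le2^d\tilde U(r)$. Fix $a\ge1$. Since $G$ is nondecreasing, $\tilde U(r)\le Ca^d\tilde U(ar)$, with $C$ independent of $a$. Splitting the integral for $\tilde U(ar)$ at $|z|=1/r$ gives
$$
\tilde U(r)\le Ca^dU(1/r)+Ca^d\left(\frac{2}{1+a^2}\right)^d\tilde U(r).
$$
For large $a$ the last coefficient is at most $1/2$. Thus $\tilde U(r)\le CU(1/r)$.
\end{proof}

\section{Rate of Escape}\label{sec: escape}

In this section we determine how closely $X$ approaches the origin at large times. We use the convention that $\inf\emptyset=\infty$.

\begin{theorem}\label{thrm: escape}
Let $g:[1,\infty)\to(0,\infty)$ be nonincreasing, and for $a>0$ let
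$$
I(a)=\int_1^\infty\frac{\mu(B_{ag(t)})}{G(g(t))}\frac{\rd t}{t}.
$$
Then
$$
\liminf_{t\to\infty}\frac{|X_t|}{t^Hg(t)}=\inf\{a>0:I(a)=\infty\}\quad\mbox{a.s.}
$$
\end{theorem}

\begin{remark}
Suppose that $g(t)\to0$ and that $\mu$ has a density which is continuous and positive at the origin. By Theorem \ref{thrm: G and U}, the $\liminf$ is $0$ or $\infty$ according as
$$
\int_1^\infty\frac{\rd t}{t\,U(1/g(t))}
$$
diverges or converges. For Brownian motion $U(\lambda)$ grows like $\log\lambda$ when $d=2$ and like $\lambda^{d-2}$ when $d\ge3$. This gives the tests of \cite{Sp58} and \cite{DE51}.
\end{remark}

We record the consequence for recurrence before giving the proof.

\begin{corollary}\label{cor: rec}
The process $X$ is recurrent if
\begin{equation}\label{eq: first test}
\int_0^1\frac{\mu(B_r)}{G(r)}\frac{\rd r}{r}=\infty,
\end{equation}
and it is transient otherwise.
\end{corollary}

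\begin{proof}
Take $H=1$ and $g(t)=1/t$. By Part 2 of Lemma \ref{lemma: G}, for every $a>0$ the equality $I(a)=\infty$ is equivalent to \eqref{eq: first test}. Thus $\liminf|X_t|$ is a.s.\ zero if \eqref{eq: first test} holds, and a.s.\ infinite otherwise. In the first case the event $\{\liminf e^u|Y_u|=0\}$ has probability one. For every $k$ it is determined by $(Y_u)_{u\ge k}$. By Part 2 of Lemma \ref{lemma: mixing} it also has probability one under $\rP_0$. This means that $\liminf|X_t-X_1|=0$ a.s., and scaling gives the same for every $X_t-X_s$ with $s>0$.
\end{proof}

Let $\tau_r=\inf\{u\ge0:|Y_u|\le r\}$ and $\pi(r)=\rP(\tau_r\le1)$. The next lemma is the usual estimate of a hitting probability by a ratio of occupation times, as in \cite{Kh97}.

\begin{lemma}\label{lemma: hit}
For all $r,\epsilon>0$
$$
\frac{\mu(B_r)}{G(2er)}\le\pi(r)\le\frac{2\mu(B_{(1+\epsilon)r})}{G(\epsilon r)}\qquad\mbox{and}\qquad\int_{\R^d}\rP_x(\tau_r\le1)\rd x\le\frac{Cr^d}{G(r)}.
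$$
\end{lemma}

\begin{proof}
Write $\tau=\tau_r$. By \eqref{eq: SM} we have $Y_{\tau+s}=e^{-s}(Y_\tau+Z'_s)$. Stationarity and Part 1 of Lemma \ref{lemma: G} give
$$
\mu(B_r)=\rE\int_0^11_{|Y_u|\le r}\rd u\le\pi(r)\sup_x\int_0^1\rP(|x+Z_s|\le er)\rd s\le\pi(r)G(2er).
$$
On the other hand, $|Y_{\tau+s}|\le r+|Z'_s|$. Hence for every $x$
$$
\rP_x(\tau\le1)G(\epsilon r)\le\int_0^2\rP_x(|Y_u|\le(1+\epsilon)r)\rd u.
$$
Integrating against $\mu$ gives the upper bound for $\pi(r)$. Taking $\epsilon=1$ and integrating against Lebesgue measure gives the last bound, because $\int\rP_x(|Y_u|\le2r)\rd x=Ce^{du}r^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm: escape}]
Put $\gamma(u)=g(e^u)$ and $a^*=\inf\{a:I(a)=\infty\}$. We must show that $\liminf|Y_u|/\gamma(u)=a^*$ a.s. Since $\pi$ and $\gamma$ are monotone, $\sum_n\pi(a\gamma(n))$ converges if and only if $\int_0^\infty\pi(a\gamma(u))\rd u$ does. By Lemma \ref{lemma: hit} and Part 2 of Lemma \ref{lemma: G}, the series therefore converges for $a<a^*$ and diverges for $a>a^*$.

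Let $a<a^*$. By the Borel--Cantelli lemma, a.s.\ for all large $n$ and all $u\in[n,n+1]$ we have $|Y_u|>a\gamma(n)\ge a\gamma(u)$. Thus the $\liminf$ is at least $a$.

Now let $a>a^*$, and set
$$
E_n=\{|Y_u|\le a\gamma(n+1)\mbox{ for some }u\in[n,n+1]\},\qquad F_k=\bigcap_{m\ge k}E_m^c.
$$
Then $\sum_n\rP(E_n)=\infty$. It suffices to show that $\eta:=\lim_k\rP(F_k)$ is zero. Assume that $\eta>0$. The event $F_k$ is determined by $(Y_u)_{u\ge k}$. By Part 2 of Lemma \ref{lemma: mixing} we can fix an integer $k$ such that
$$
\rP_x(F_k)\ge\eta/2\quad\mbox{whenever }|x|\le a\gamma(0).
$$

Let $n\ge1$. On $E_n$, let $\sigma\in[n,n+1]$ be the first time at which $|Y_\sigma|\le a\gamma(n+1)$. Suppose that the shifted path $Y_{\sigma+\cdot}$ lies in $F_k$. If $m\ge n+k+1$ and $u\in[m,m+1]$, then $u-\sigma\in[k,m]$, and hence $|Y_u|>a\gamma(m+1)$. So $F_{n+k+1}$ occurs. The strong Markov property now gives
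$$
\rP(E_n\cap F_{n+k+1})\ge\frac\eta2\rP(E_n).
$$
No outcome belongs to more than $k+1$ of the events $E_n\cap F_{n+k+1}$. Thus $\sum_{n\ge1}\rP(E_n)\le2(k+1)/\eta$, which is a contradiction.
\end{proof}

\section{Recurrence}\label{sec: rec}

In this section we turn \eqref{eq: first test} into a condition on the characteristic function and, in the plane, into a condition on the L\'evy triplet. Let
$$
J=\int_1^\infty\frac{\rd\lambda}{\lambda U(\lambda)}\qquad\mbox{and}\qquad\Sigma(r)=A+\int_{|x|\le r}xx^TM(\rd x).
$$

\begin{theorem}\label{thrm: main}
1. The process $X$ is recurrent if and only if the origin is an interior point of $\supp\mu$ and $J=\infty$.\\
2. If $d=2$ then $X$ is recurrent if and only if
\begin{equation}\label{eq: plane}
\int_0^{1/e}\frac{\sqrt{\det\Sigma(r)}}{r\log(1/r)}\rd r=\infty.
\end{equation}
3. If $d\ge3$ then $J<\infty$.
\end{theorem}

Part 3 recovers the known transience in dimension three and higher. Part 2 shows that in the plane neither the shift nor the large jumps play any role. It also shows that a Gaussian part is not needed for recurrence.

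\begin{corollary}
Let $d=2$ and $A=0$. If $X$ is recurrent then
\begin{equation}\label{eq: loglog}
\int_{|x|\le1/e}|x|^2\log\log(1/|x|)M(\rd x)=\infty.
\end{equation}
If $M$ is rotation invariant then \eqref{eq: loglog} is also sufficient.
\end{corollary}

Indeed, $\sqrt{\det\Sigma}\le\frac12\operatorname{tr}\Sigma$, with equality in the invariant case, and the claim follows by Fubini's theorem.

We prove Theorem \ref{thrm: main} with the help of two lemmas. For $v\ge0$ let
$$
S(v)=A+\int_{|y|\le e^{-v}}yy^T\rho(\rd y)\qquad\mbox{and}\qquad\delta(v)=\sqrt{\det S(v)}.
$$
Both are nonincreasing in $v$. Since $1-\cos u\ge u^2/3$ for $|u|\le1$,
\begin{equation}\label{eq: re psi}
\re\psi(z)\ge\tfrac13\langle z,S(v)z\rangle\quad\mbox{for }|z|\le e^v.
\end{equation}

\begin{lemma}\label{lemma: one scale}
For all large $v$
$$
U(e^{3v})\ge\frac{c\,e^{2(d-2)v}}{\sqrt{\det(S(v)+e^{-2v}I)}}.
$$
\end{lemma}

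\begin{proof}
Let $a=e^{-v}$ and $T=S(v)+a^2I$. We split $L$ into three parts. The first consists of the jumps larger than $a$, which occur at rate at most $Ca^{-2}$. The second is a drift of size at most $Ca^{-1}$. The third is a centered L\'evy process with covariance at most $2S(v)$.

Let $s\le a^4$. With probability at least $1-Ca^2$ the first part does not contribute to $Z_s$. The second contributes at most $Ca^2$ to $|T^{-1/2}Z_s|$, and the contribution of the third has second moment at most $Ca^4$. Hence there is a $C_1\ge1$ such that, for small $a$, the vector $Z_s$ lies in the ellipsoid $\{x:|T^{-1/2}x|\le C_1a^2\}$ with probability at least $1/2$.

All semi-axes of this ellipsoid are at least $a^3$. It can therefore be covered by $Ca^{-d}\sqrt{\det T}$ balls of radius $a^3/2$. Part 1 of Lemma \ref{lemma: G} gives
$$
a^4/2\le Ca^{-d}\sqrt{\det T}\,G(a^3),
$$
and the result follows from Theorem \ref{thrm: G and U}.
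\end{proof}

In the plane all scales contribute comparable amounts to $U$, and we have to add them up.

\begin{lemma}\label{lemma: plane}
Let $d=2$. For all large $u$
$$
\frac1{U(e^u)}\ge c\,\frac{\delta(u+1)}{u}\qquad\mbox{and}\qquad\frac1{U(e^{3u})}\le C\left(\frac{\delta(u/2)}{u}+\frac1{u^2}\right).
$$
Moreover, $J=\infty$ if and only if \eqref{eq: plane} holds.
\end{lemma}

\begin{proof}
We will use the fact that $\int_{\mathbb S^1}\langle\theta,S\theta\rangle^{-1}\rd\theta=2\pi/\sqrt{\det S}$ for positive definite $S$.

For the first inequality we may assume that $\delta(u+1)>0$. Let $r=e^{-u}$. Esseen's inequality \cite{Es66} states that
$$
\rP(|Z_s|\le r)\le Cr^2\int_{|z|\le1/r}\left|\rE e^{i\langle z,Z_s\rangle}\right|\rd z.
$$
By \eqref{eq: Z} and \eqref{eq: re psi}, for $s\le1$ the integrand is at most $\exp\{-\frac s3\langle z,S(u+1)z\rangle\}$. Integrating over $s$ gives
$$
r^{-2}G(r)\le C+C\int_{1\le|z|\le e^u}\frac{\rd z}{\langle z,S(u+1)z\rangle}\le C+\frac{Cu}{\delta(u+1)}.
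$$
Since $\delta$ is bounded, the first inequality follows from Theorem \ref{thrm: G and U}.

We turn to the second inequality. By Lemma \ref{lemma: one scale},
\begin{equation}\label{eq: crude}
U(e^{3u})\ge\frac{c}{\delta(u)+e^{-u}}.
\end{equation}
This suffices if $\delta(u)<u^{-2}$, so assume that $\delta(u)\ge u^{-2}$. Let $W=\lceil5\log u\rceil$. Call an integer $v\in[u/2,u-1]$ \emph{good} if $\delta(v-W)\le2\delta(v+1)$. Summing over all integers in this interval, we have
$$
\sum_v\log\frac{\delta(v-W)}{\delta(v+1)}\le(W+1)\log\frac{\delta(0)}{\delta(u)}\le C\log^2u.
$$
Thus, for large $u$, at least $u/4$ of these integers are good.

Fix a good $v$ and write $S=S(v+1)$. We have $S(v-W)\ge S$, and the ratio of their determinants is at most $4$. Hence $S(v-W)\le4S$. The smallest eigenvalue of $S$ is at least $c\,\delta(u)^2$, and so it is at least $e^{-W}$ for large $u$. Let $e^v\le|z|\le e^{v+1}$. In the L\'evy--Khintchine formula for $\psi$ we separate the jumps at $e^{W-v}$ and at $1$. This gives
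\begin{align*}
q+|\psi(z)|&\le C(1+|z|)+\langle z,S(v-W)z\rangle+2|z|\int_{e^{W-v}<|y|\le1}|y|\rho(\rd y)\\
&\le\langle z,S(v-W)z\rangle+Ce^{-W}|z|^2\le C\langle z,Sz\rangle.
\end{align*}
For a unit vector $\theta$ put $\Lambda=e^{2v}\langle\theta,S\theta\rangle$, and note that $\Lambda\ge1$. By the last bound and \eqref{eq: re psi}, on $[v,v+1]$ we have $q+|\psi_\theta|\le C\Lambda$ and $\re\psi_\theta\ge\Lambda/3$.

Let $\zeta$ be the translate to $(v,v+1)$ of a fixed smooth function with support in $(0,1)$ and integral one. Integrating \eqref{eq: ode} against $\zeta$ gives
$$
1=\int_v^{v+1}\left((q+\psi_\theta)\zeta+\zeta'\right)w_\theta\,\rd s\le C\Lambda\left(\int_v^{v+1}|w_\theta|^2\rd s\right)^{1/2}.
$$
It follows that
$$
\int_v^{v+1}(1+\re\psi_\theta)|w_\theta|^2e^{2s}\rd s\ge\frac{c\,e^{2v}}{\Lambda}=\frac{c}{\langle\theta,S\theta\rangle}.
$$
Integrating over $\theta$ shows that $U(e^{v+1})-U(e^v)\ge c/\delta(v+1)\ge c/\delta(u/2)$. Summing over the good $v$ gives $U(e^u)\ge cu/\delta(u/2)$. Since $U$ is nondecreasing, the second inequality follows.

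The two inequalities show that $J=\infty$ if and only if $\int_1^\infty\delta(u)u^{-1}\rd u=\infty$. By \eqref{eq: conv},
$$
\Sigma(r)=A+\frac12\int_{\R^2}yy^T\left(1\wedge\frac{r^2}{|y|^2}\right)\rho(\rd y).
$$
Hence $\frac12S(u)\le\Sigma(e^{-u})\le S(u/2)+Ce^{-u}I$, and so
$$
\tfrac12\delta(u)\le\sqrt{\det\Sigma(e^{-u})}\le\delta(u/2)+Ce^{-u/2}.
$$
The substitution $r=e^{-u}$ in \eqref{eq: plane} now gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm: main}]
If $d\ge3$ then Lemma \ref{lemma: one scale} gives $U(\lambda)\ge c\lambda^{2/3}$ for large $\lambda$. This proves Part 3. By Theorem \ref{thrm: G and U}, condition \eqref{eq: first test} is equivalent to
\begin{equation}\label{eq: second test}
\int_0^1\frac{r^{-d}\mu(B_r)}{U(1/r)}\frac{\rd r}{r}=\infty.
\end{equation}

First assume that $J<\infty$. We will show that $X$ is transient. If \eqref{eq: D} holds, then $\mu$ has a bounded density and \eqref{eq: second test} fails. So assume that \eqref{eq: D} fails for some $\theta$. We claim that, for some $\epsilon>0$,
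\begin{equation}\label{eq: power}
U(\lambda)\ge c\lambda^\epsilon\quad\mbox{for large }\lambda.
\end{equation}
For $d\ge3$ this was shown above. For $d=2$ we have $\langle\theta,S(v)\theta\rangle\le Ce^{-2v}$, so $\delta(v)\le Ce^{-v}$, and \eqref{eq: crude} applies. For $d=1$ the process $L$ is compound Poisson with a drift $b_0$. If $b_0\ne0$, then between jumps $Z$ moves monotonically with speed at least $|b_0|$. In that case $G(r)\le Cr$ and $U$ is bounded, which contradicts $J<\infty$. Thus $b_0=0$. Then $G(r)\ge c$, and \eqref{eq: power} holds with $\epsilon=1$.

By Part 1 of Lemma \ref{lemma: mixing} and the last bound in Lemma \ref{lemma: hit}, for every $k\ge1$
$$
\pi(r)\le\frac{Ce^{dk}}{U(1/r)}+Ce^{-\kappa k}.
$$
Taking $k=\frac{\epsilon}{2d}\log(1/r)$ shows that $\pi(r)$ is bounded by a positive power of $r$ as $r\downarrow0$. By the first bound in Lemma \ref{lemma: hit}, \eqref{eq: first test} fails. Hence $X$ is transient.

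Now assume that $J=\infty$, so that $d\le2$. If $d=2$ then \eqref{eq: plane} holds by Lemma \ref{lemma: plane}. This implies \eqref{eq: V}. Indeed, if \eqref{eq: V} failed for some $\theta$, we would have $\langle\theta,\Sigma(r)\theta\rangle\le Cr$ and hence $\det\Sigma(r)\le Cr$. By Lemma \ref{lemma: density}, $\mu$ has a continuous positive density. So $\supp\mu=\R^2$, \eqref{eq: second test} holds, and $X$ is recurrent. Together with the first half of the proof, this gives Parts 1 and 2 when $d=2$.

Finally, let $d=1$. By Yamazato's theorem \cite{Yz78}, $\mu$ is unimodal. If the origin is interior to $\supp\mu$, then $\mu(B_r)\ge cr$ for small $r$, so \eqref{eq: second test} holds and $X$ is recurrent. Otherwise $\mu$ is concentrated on one side of the origin, say on $[0,\infty)$. Then $A=0$, the drift is nonnegative, and $M$ is concentrated on $(0,\infty)$. Hence $X$ is nondecreasing. Since $X_t$ has the law of $tX_1$ and $\mu(\{0\})=0$, we get $X_t\to\infty$ a.s.
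\end{proof}

\section{Tempered Stable Distributions}\label{sec: TS}

Fix $\alpha\in(0,2)$ and $p>0$. Following \cite{Gr12}, we write $\mu=TS^p_\alpha(R,b)$ if \eqref{eq: LK} holds with $A=0$ and
$$
M(B)=\int_{\R^d}\int_0^\infty1_B(tx)t^{-1-\alpha}e^{-t^p}\rd tR(\rd x).
$$
Here the Rosi\'nski measure $R$ is any Borel measure with $R(\{0\})=0$ and $\int(|x|^2\wedge|x|^\alpha)R(\rd x)<\infty$. These distributions are selfdecomposable \cite{Gr12}. Let
$$
h(z)=\int_{\R^d}\left(\langle z,x\rangle^2\wedge|\langle z,x\rangle|^\alpha\right)R(\rd x).
$$
When $d=1$ and $\alpha<1$ there is a unique $b'\in\R$ such that
$$
C_\mu(z)=ib'z+\int_\R\int_0^\infty\left(e^{itzx}-1-itzx1_{|x|\le1}\right)t^{-1-\alpha}e^{-t^p}\rd tR(\rd x).
$$
In this case, for $z\ge1$, we put
$$
\beta(z)=b'-p^{-1}\Gamma\left(\frac{1-\alpha}{p}\right)\int_{1/z<|x|\le1}xR(\rd x).
$$

\begin{theorem}\label{thrm: TS}
Let $\mu=TS^p_\alpha(R,b)$.\\
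1. For $\lambda>0$
$$
U(\lambda)\asymp\int_{|z|\le\lambda}\re\frac{1}{1-C_\mu(z)}\rd z\asymp\int_{|z|\le\lambda}\frac{1+h(z)}{(1+h(z))^2+(\im C_\mu(z))^2}\rd z.
$$
2. If $d=1$ and $\alpha\ge1$ then $X$ is recurrent.\\
3. If $d=1$ and $\alpha<1$ then $X$ is recurrent if and only if the origin is interior to $\supp\mu$ and
$$
\int_2^\infty\left(\int_1^\lambda\frac{h(z)}{h(z)^2+z^2\beta(z)^2}\rd z\right)^{-1}\frac{\rd\lambda}{\lambda}=\infty.
$$
\end{theorem}

\begin{remark}
Let $d=1$, $\alpha<1$, $\gamma>1$, and $c_+,c_->0$. Suppose that $R$ has density $c_\pm x^{-2}(\log(1/|x|))^{-\gamma}$ for $0<\pm x<1/e$ and no other mass, and that the drift is zero. Then $\supp\mu=\R$, and for large $z$
$$
h(z)\asymp z(\log z)^{-\gamma},\qquad\beta(z)=C(c_+-c_-)(\log z)^{1-\gamma}.
$$
Thus $U(\lambda)$ grows like $(\log\lambda)^{\gamma+1}$ if $c_+=c_-$, and like $(\log\lambda)^{\gamma-1}$ otherwise. So $X$ is recurrent if and only if $c_+\ne c_-$ and $\gamma\le2$. In particular, a process that moves only by absolutely summable jumps can be recurrent.
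\end{remark}

The proof uses the fact that dilations act on the kernel and leave $R$ untouched.

\begin{lemma}\label{lemma: kernel}
Let $D$ denote the operator $Df(z)=\frac{\rd}{\rd s}f(e^sz)|_{s=0}$. Then $D\psi$ exists and is continuous, and
$$
\re\psi\asymp-\re C_\mu\asymp h,\qquad|\psi+C_\mu|+|D\psi-\psi|\le Ch.
$$
\end{lemma}

\begin{proof}
Let $K_0(t)=t^{-\alpha}e^{-t^p}$ and $K_{j+1}(t)=-tK_j'(t)$. For $j\le2$ we have $|K_j(t)|\le Ct^{-\alpha}e^{-t^p/2}$. Define
$$
k_j(y)=\int_0^\infty\left(1-e^{iyt}+iyt\right)K_j(t)\frac{\rd t}{t}.
$$
Integration by parts gives $yk_j'(y)=k_{j+1}(y)$. The kernels $K_0$ and $K_1$ are positive, and they are comparable to $t^{-\alpha}$ on $(0,1]$. Splitting the integral at $t=1\wedge|y|^{-1}$ therefore shows that $\re k_j(y)\asymp y^2\wedge|y|^\alpha$ for $j=0,1$.

We claim that
\begin{equation}\label{eq: k}
|k_{j+1}(y)-k_j(y)|\le C(y^2\wedge|y|^\alpha),\quad j=0,1.
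\end{equation}
For $|y|\le1$ this follows from $|1-e^{iu}+iu|\le u^2/2$. Let $|y|>1$. The same inequality bounds the integral over $t\le1/|y|$ by $C|y|^\alpha$. On $t>1/|y|$, the term $1-e^{iyt}$ also contributes at most $C|y|^\alpha$. Since $K_{j+1}-K_j=-(tK_j)'$, the remaining term equals $iy|y|^{-1}K_j(1/|y|)$, which obeys the same bound. This proves \eqref{eq: k}.

Now $-C_\mu(z)$ is a linear function of $z$ plus the $R$-integral of a function which, for each $x$, differs from $k_0(\langle z,x\rangle)$ by a purely imaginary linear function of $z$. The linear terms drop out when we differentiate $e^{-s}C_\mu(e^sz)$ in $s$, and \eqref{eq: k} justifies differentiating under the integral. Since $\psi=-DC_\mu$, we obtain
$$
\psi(z)+C_\mu(z)=\int_{\R^d}(k_1-k_0)(\langle z,x\rangle)R(\rd x).
$$
Applying $D$ once more gives
$$
D\psi(z)-\psi(z)=\int_{\R^d}(k_2-k_1)(\langle z,x\rangle)R(\rd x).
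$$
Finally, $-\re C_\mu$ and $\re\psi$ are the $R$-integrals of $\re k_0(\langle z,x\rangle)$ and $\re k_1(\langle z,x\rangle)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm: TS}]
By Lemma \ref{lemma: kernel} there is a $C_0$ with $|D\psi|\le C_0|\psi|$. By Theorem \ref{thrm: G and U} we may take $q\ge d\vee3C_0$. Fix $z$, and let $\phi(s)=q+\psi(e^sz)$ and $\Phi(s)=\int_0^s\phi$. Then $\re\phi\ge q$ and $|\phi'|\le C_0|\phi|$. In particular, $|\phi(s)|\ge e^{-C_0s}|\phi(0)|$. Integration by parts gives
$$
w(z)=\int_0^\infty e^{-\Phi(s)}\rd s=\frac1{\phi(0)}-\int_0^\infty\frac{\phi'(s)}{\phi(s)^2}e^{-\Phi(s)}\rd s.
$$
The modulus of the last integral is at most
$$
\frac{C_0}{|\phi(0)|}\int_0^\infty e^{(C_0-q)s}\rd s\le\frac1{2|\phi(0)|}.
$$
Hence $|w|\asymp|1+\psi|^{-1}$. Lemma \ref{lemma: kernel} also shows that $|1+\psi|\asymp|1-C_\mu|$ and $1+\re\psi\asymp1-\re C_\mu\asymp1+h$. This proves Part 1.

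Let $d=1$. For $|z|\ge1$ we have $h(z)\ge h(1)|z|^\alpha$. If $\alpha\ge1$, then Part 1 gives $U(\lambda)\le C\log\lambda$ for $\lambda\ge2$, so $J=\infty$. In this case \eqref{eq: V} holds, and hence $\supp\mu=\R$. Part 2 now follows from Theorem \ref{thrm: main}.

If $\alpha<1$, then $\int_0^\infty t^{-\alpha}e^{-t^p}\rd t=p^{-1}\Gamma((1-\alpha)/p)$. Thus for $z\ge1$
$$
C_\mu(z)-iz\beta(z)=\int_\R\int_0^\infty\left(e^{itzx}-1-itzx1_{|x|\le1/z}\right)t^{-1-\alpha}e^{-t^p}\rd tR(\rd x).
$$
The inner integral is bounded in modulus by $C(z^2x^2\wedge|zx|^\alpha)$. Therefore $|1-C_\mu(z)|^2\asymp h(z)^2+z^2\beta(z)^2$ for $z\ge1$. Part 3 follows from Part 1 and Theorem \ref{thrm: main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CGMY07} P.~Carr, H.~Geman, D.~B. Madan, and M.~Yor. Self-decomposability and option pricing. \emph{Math. Finance}, 17:31--57, 2007.

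\bibitem{CF51} K.~L. Chung and W.~H.~J. Fuchs. On the distribution of values of sums of random variables. \emph{Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{DE51} A.~Dvoretzky and P.~Erd\H os. Some problems on random walk in space. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 353--367, 1951.

\bibitem{Es66} C.~G. Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z. Wahrsch. Verw. Gebiete}, 5:210--216, 1966.

\bibitem{Gr12} M.~Grabchak. On a new class of tempered stable distributions: moments and regular variation. \emph{J. Appl. Probab.}, 49:1015--1035, 2012.

\bibitem{JPY02} M.~Jeanblanc, J.~Pitman, and M.~Yor. Self-similar processes with independent increments associated with L\'evy and Bessel processes. \emph{Stochastic Process. Appl.}, 100:223--231, 2002.

\bibitem{JV83} Z.~J. Jurek and W.~Vervaat. An integral representation for selfdecomposable Banach space valued random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 62:247--262, 1983.

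\bibitem{Ke69} H.~Kesten. Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.}, 93, 1969.

\bibitem{Kh97} D.~Khoshnevisan. Escape rates for L\'evy processes. \emph{Studia Sci. Math. Hungar.}, 33:177--183, 1997.

\bibitem{Ro07} J.~Rosi\'nski. Tempering stable processes. \emph{Stochastic Process. Appl.}, 117:677--707, 2007.

\bibitem{Sato82} K.~Sato. Absolute continuity of multivariate distributions of class $L$. \emph{J. Multivariate Anal.}, 12:89--94, 1982.

\bibitem{Sato91} K.~Sato. Self-similar processes with independent increments. \emph{Probab. Theory Related Fields}, 89:285--300, 1991.

\bibitem{Sato99} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Sato01} K.~Sato. Basic results on L\'evy processes. In \emph{L\'evy Processes: Theory and Applications}, 3--37. Birkh\"auser, 2001.

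\bibitem{SY98} K.~Sato and K.~Yamamuro. On selfsimilar and semi-selfsimilar processes with independent increments. \emph{J. Korean Math. Soc.}, 35:207--224, 1998.

\bibitem{SY00} K.~Sato and K.~Yamamuro. Recurrence-transience for self-similar additive processes associated with stable distributions. \emph{Acta Appl. Math.}, 63:375--384, 2000.

\bibitem{Sp58} F.~Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.}, 87:187--197, 1958.

\bibitem{Ta67} S.~J. Taylor. Sample path properties of a transient stable process. \emph{J. Math. Mech.}, 16:1229--1246, 1967.

\bibitem{Wa96} T.~Watanabe. Sample function behavior of increasing processes of class $L$. \emph{Probab. Theory Related Fields}, 104:349--374, 1996.

\bibitem{WY10} T.~Watanabe and K.~Yamamuro. Limsup behaviors of multi-dimensional selfsimilar processes with independent increments. \emph{ALEA}, 7:79--116, 2010.

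\bibitem{Ya00a} K.~Yamamuro. Transience conditions for self-similar additive processes. \emph{J. Math. Soc. Japan}, 52:343--362, 2000.

\bibitem{Ya00b} K.~Yamamuro. On recurrence for self-similar additive processes. \emph{Kodai Math. J.}, 23:234--241, 2000.

\bibitem{Yz78} M.~Yamazato. Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.}, 6:523--531, 1978.

\end{thebibliography}

\end{document}
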